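\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PR}{\mathcal S}
\newcommand{\act}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
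\numberwithin{equation}{section}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\begin{document}

\title{Embeddings of braided doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazlov and Berenstein embedded rational Cherednik algebras with $t\ne0$, in
characteristic zero, in braided Heisenberg doubles, and asked for such an
embedding of every minimal braided double. We construct one, canonically, over
an arbitrary Hopf algebra. We then show that the existence of an embedding of
any braided double depends only on its two halves, and not on the commutator
between them. Consequently every rational Cherednik algebra of a finite group
embeds, for all parameters and over every field; the group algebra has to be
enlarged exactly when the characteristic is positive. Over an infinite field,
and under a mild condition on the antipode, every graded double with
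finite-dimensional halves embeds, and every graded double embeds in a product
of braided Heisenberg doubles. An explicit quadratic double shows that one
factor does not always suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{center}
\textsc{Introduction}
\end{center}

This paper is concerned with the question of which algebras with triangular
decomposition can be realised inside the double of a Nichols--Woronowicz
algebra. It starts from two points in the theory of braided doubles of Bazlov
and Berenstein \cite{BB1}:

\textbullet\quad Their embedding theorem. A rational Cherednik algebra
$H_{t,c}(G)$ of Etingof and Ginzburg \cite{EG} is a subdouble of a braided
Heisenberg double, provided that $t\ne0$ and the characteristic is zero. At
$t=0$ they embed its restricted quotient, for generic $c$
\cite[Proposition 7.19, Theorem 7.20]{BB1}.

\textbullet\quad The problem, left open in \cite[6.4]{BB1}, of finding such an
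embedding for an arbitrary minimal double. One half of a minimal double is
embedded there in a Nichols--Woronowicz algebra, possibly infinitely generated,
but the other half may collapse.

For group algebras the subject was taken further in \cite[Theorem 1.21]{BB2},
which maps quadratic doubles to Heisenberg quadratic doubles, and in
\cite{BB3}. The extension to general Hopf algebras is listed as open in
\cite[Section 1]{BB2}. A categorical treatment of braided Heisenberg doubles is
given by Laugwitz \cite{La}.

We solve the problem for all minimal doubles (Theorem A), and then drop
minimality. Theorem B reduces the embedding of a double to that of its halves.
Theorem C shows that finite-dimensional halves can be embedded, by means of a
Temperley--Lieb braiding whose Nichols--Woronowicz algebra reproduces matrix
multiplication. One might hope at this point that every graded double embeds.
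This is false (Theorem D), although it is true up to any given degree. Finally,
Theorem E removes the restrictions on the parameters and on the field from the
embedding theorem for Cherednik algebras.

\tableofcontents

\section{Overview of main results}

We fix the terminology and state the results here. The proofs occupy Sections
\ref{sect:min}--\ref{sect:cher} and the Appendix. References to \cite{BB1}
follow the numbering of its arXiv version of June 2007.

\subsection*{Notation}
The ground field $\kk$ is arbitrary. Hopf algebras have bijective antipode $S$,
and we use Sweedler notation. The dual of a finite-dimensional left module $V$
is a right module, $\langle f\ract h,v\rangle=\langle f,h\act v\rangle$, and
$V^{*\ot n}$ is paired with $V^{\ot n}$ factor by factor. An operator $\Psi$ on
two tensor factors, applied in positions $i,i+1$, is written $\Psi_i$. A
braiding $\Psi$ on $Z$ has the braided integers and factorials
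\[
[n]_\Psi=\id+\Psi_{n-1}+\Psi_{n-1}\Psi_{n-2}+\dots+\Psi_{n-1}\cdots\Psi_1,
\qquad [n]!_\Psi=([n-1]!_\Psi\ot\id)[n]_\Psi ,
\]
and the Nichols--Woronowicz algebra
$\B(Z)=\bigoplus_n Z^{\ot n}/\ker[n]!_\Psi$. The operator $[n]!_\Psi$ is the
sum of the standard lifts to the braid group of all permutations of $n$
letters. The space $Z^*$ carries the braiding $\Psi^*$. A braiding on a
finite-dimensional space is \emph{rigid} (biinvertible) if it comes from a
Yetter--Drinfeld structure over some Hopf algebra; equivalently, it and its
partial transpose are invertible \cite{Sch,Ta}.

\subsection{Braided doubles and Heisenberg morphisms}
A \emph{quasi-Yetter--Drinfeld module} over $H$ is a finite-dimensional
$H$-module $V$ with a linear map $\delta\colon V\to H\ot V$,
$v\mapsto v^{[-1]}\ot v^{[0]}$, such that
\begin{equation}\label{eq:yd}
\delta(h\act v)=h_{(1)}v^{[-1]}Sh_{(3)}\ot h_{(2)}\act v^{[0]}.
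\end{equation}
If $\delta$ is a coaction, $V$ is a Yetter--Drinfeld (YD) module, with braiding
$v\ot w\mapsto v^{(-1)}\act w\ot v^{(0)}$. The \emph{free double} is the algebra
$T(V)\ot H\ot T(V^*)$ with relations
\[
hv=(h_{(1)}\act v)h_{(2)},\quad fh=h_{(1)}(f\ract h_{(2)}),\quad
[f,v]=\beta(f,v):=v^{[-1]}\langle f,v^{[0]}\rangle .
\]
A \emph{$(V,\delta)$-braided double} is a quotient algebra of the form
\[
A=U^-\ot H\ot U^+,\qquad U^-=T(V)/I^-,\quad U^+=T(V^*)/I^+,
\]
where $I^-\subset T^{>0}(V)$ and $I^+\subset T^{>0}(V^*)$. We call $U^\pm$ the
\emph{halves} of $A$, and say that $A$ is graded if $I^\pm$ are. The largest
possible ideals $I^\pm$ give the \emph{minimal double} $\bar A(V,\delta)$. The
minimal double of a finite-dimensional YD module $Y$ is the \emph{braided
Heisenberg double} $\HH_Y=\B(Y)\ot H\ot\B(Y^*)$ \cite[Theorem 5.4]{BB1}.

\begin{definition*}
Let $H$ be a Hopf subalgebra of $H'$, and $Y$ a finite-dimensional YD module
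over $H'$. A \emph{Heisenberg morphism} $A\to\HH_Y$ is an algebra map given by
the inclusion $H\to H'$ and by $H$-linear maps $\mu\colon V\to Y$ and
$\nu^*\colon V^*\to Y^*$. It is \emph{strict} if $H'=H$. We say that $A$
\emph{embeds} (\emph{strictly}) if it has an injective (strict) Heisenberg
morphism.
\end{definition*}

Strict morphisms are the morphisms of \cite{BB1}. A Heisenberg morphism is
injective exactly when it is injective on both halves. In particular, a double
which embeds is graded.

\subsection{Minimal doubles}
Let $H$ coact on $H\ot V$ by $\Delta\ot\id$.

\begin{theoremA}
Let $(V,\delta)$ be a quasi-YD module over any Hopf algebra $H$, and let
$Y_\delta\subset H\ot V$ be the subcomodule generated by $\delta(V)$.

1. $Y_\delta$ is a finite-dimensional YD module, and $\bar A(V,\delta)$ embeds
strictly in $\HH_{Y_\delta}$.

2. If a $(V,\delta)$-braided double has a strict morphism to $\HH_Y$, then
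$Y_\delta$ is a subquotient of the YD module $Y$.
\end{theoremA}

The ambient module $H\ot V$ is taken from \cite[Lemma 6.8]{BB1}. The point is to
pass to its smallest useful submodule, much as in the minimal realisation of a
linear system or a weighted automaton. For group algebras the construction is
close to those of \cite{BB1,BB2,BB3}.

\subsection{Reduction to the halves}
An \emph{$H$-braided space} is a finite-dimensional $H$-module with an
$H$-linear rigid braiding. No coaction of $H$ is required.

\begin{theoremB}
A braided double $A$ embeds if and only if there are an $H$-braided space $Z$
and $H$-linear maps $V\to Z$, $V^*\to Z^*$ which induce injective algebra maps
\[
U^-\to\B(Z),\qquad U^+\to\B(Z^*).
\]
It embeds strictly if and only if $Z$ can be chosen to be a YD module over $H$.
\end{theoremB}

The commutator $\beta$ does not appear in either condition.

\subsection{Arbitrary graded doubles}

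\begin{theoremC}
Suppose that $\kk$ is infinite and that some positive power of $S^2$ is an
inner automorphism of $H$. Let $A$ be a graded braided double over $H$.

1. For every $N$, there is a Heisenberg morphism which is injective on
$U^-_{\le N}\ot H\ot U^+_{\le N}$. Hence $A$ is a subalgebra of a countable
product of braided Heisenberg doubles.

2. If $U^\pm$ are finite-dimensional, then $A$ embeds.
\end{theoremC}

The condition on $S$ holds if $H$ is commutative, cocommutative,
quasitriangular or finite-dimensional. It cannot be omitted
(Remark~\ref{rem:antipode}). We do not know whether the theorem holds over
finite fields. Taking $H=\kk$ and $\delta=0$ gives:

\begin{corollary*}
Over an infinite field, every finite-dimensional connected graded algebra
generated in degree one is a graded subalgebra of $\B(Z)$ for some
finite-dimensional $Z$ with a rigid braiding.
\end{corollary*}

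The product in Theorem C cannot in general be replaced by a single factor.

\begin{theoremD}
Over every field, there is a graded braided double over $H=\kk$ which does not
embed. In characteristic zero, there is a quadratic one.
\end{theoremD}

\subsection{Rational Cherednik algebras}
Let $G\le GL(V)$ be a finite group, $V\neq0$, and let $\PR$ be the set of $s\in
G$ such that $1-s$ has rank one. For $t\in\kk$ and a conjugation-invariant
function $c\colon\PR\to\kk$, the algebra $H_{t,c}(G)$ is the braided double
$S(V)\ot\kk G\ot S(V^*)$ with
\[
[f,v]=t\langle f,v\rangle+\sum_{s\in\PR}c_s\langle f,(1-s)v\rangle s.
\]

\begin{theoremE}
Let $\kk$, $G$, $t$ and $c$ be arbitrary.

1. $H_{t,c}(G)$ embeds in a braided Heisenberg double.

2. It embeds strictly if and only if $\operatorname{char}\kk=0$.

3. If $\operatorname{char}\kk=0$ and $V$ is irreducible, the least dimension of
$Y$ in a strict embedding is
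\[
\#\{s:c_s\ne0\}+\dim V\quad\text{if }t\ne0,\qquad
\#\{s:c_s\ne0\}+2\dim V\quad\text{if }t=0.
\]
\end{theoremE}

The existence of a strict embedding for $t\ne0$ in characteristic zero is the
theorem of Bazlov and Berenstein. Their module has dimension $|\PR|+\dim V$.
Part 3 shows that it is too small when $t=0$ and no $c_s$ vanishes, so the
hypothesis $t\ne0$ of \cite[Proposition 7.19]{BB1} is also needed in the
overview statement \cite[Theorem G]{BB1}.

\section{Minimal doubles}\label{sect:min}

In this section we describe the kernel of a map to a Nichols--Woronowicz algebra
in terms of derivations. Theorem A and the strict part of Theorem B follow.

\subsection{The two sides of a double}\label{sides}
The opposite of a braided double over $H$ is a braided double over
$H^{\mathrm{op,cop}}$, in which $V$ and $V^*$ have changed places. This
operation preserves minimal doubles, braided Heisenberg doubles and Heisenberg
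morphisms. Each statement below about $U^-$ therefore has a mirror version about
$U^+$.

\subsection{Derivations}
Let $V$ be a finite-dimensional $H$-module. For $d\in\Hom(V,H)$ define
$\partial_d\colon T(V)\to T(V)\rtimes H$ by
\begin{align}
\partial_d(v_1\cdots v_n)&=\sum_i v_1\cdots v_{i-1}\,d(v_i)\,v_{i+1}\cdots v_n
\notag\\
&=\sum_i v_1\cdots v_{i-1}\bigl(d(v_i)_{(1)}\act(v_{i+1}\cdots v_n)\bigr)
\ot d(v_i)_{(2)}.\label{eq:der}
\end{align}
For a subspace $I\subset T(V)$ put
$\Der(I)=\{d:\partial_dI\subset I\ot H\}$. For a subspace $D\subset\Hom(V,H)$
let $I(D)$ be the largest graded subspace $I\subset T^{>0}(V)$ such that
$D\subset\Der(I)$. Its components are
\begin{equation}\label{eq:rec}
I_0=0,\qquad I_n=\{b\in V^{\ot n}:\partial_db\in I_{n-1}\ot H
\text{ for all }d\in D\}.
\end{equation}
Put $D_\delta=\{\beta(f,\cdot):f\in V^*\}$. We use three facts from
\cite[Lemmas 4.4 and 4.8, Corollaries 4.7 and 4.13]{BB1}:
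\begin{itemize}
\item[(F1)] $H$-stable ideals $I^\pm$ in positive degrees define a
$(V,\delta)$-double if and only if $D_\delta\subset\Der(I^-)$ and the mirror
condition holds for $I^+$;
\item[(F2)] in the minimal double, $I^-=I(D_\delta)$;
\item[(F3)] an element of $\B(Y)$ which commutes with $Y^*$ in $\HH_Y$ is a
scalar.
\end{itemize}

\begin{lemma}\label{lem:closed}
If $d\in\Der(I)$ and $\phi\in H^*$, then
$d^\phi:=(\id\ot\phi)\Delta d\in\Der(I)$.
\end{lemma}
\begin{proof}
By \eqref{eq:der}, $\partial_{d^\phi}b$ is obtained from $\partial_db$ by
applying $(\id\ot\phi)\Delta$ to the factor $H$.
\end{proof}

Let $Y$ be a finite-dimensional YD module over $H$ and $\mu\colon V\to Y$ an
$H$-linear map. We also write $\mu$ for the induced map $T(V)\to\B(Y)$. For
$\xi\in Y^*$ put $d_\xi(v)=[\xi,\mu(v)]\in H$, and let
$D_\mu=\{d_\xi:\xi\in Y^*\}$.

\begin{lemma}\label{lem:kernel}
The kernel of $\mu\colon T(V)\to\B(Y)$ is $I(D_\mu)$.
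\end{lemma}
\begin{proof}
As $\mu$ is $H$-linear, $\mu\ot\id\colon T(V)\rtimes H\to\HH_Y$ is an algebra
map. The Leibniz rule for $[\xi,\cdot]$ gives
\begin{equation}\label{eq:comm}
[\xi,\mu(b)]=(\mu\ot\id)\,\partial_{d_\xi}b\qquad(b\in T(V)).
\end{equation}
By (F3), the graded components of $\ker\mu$ obey the recursion \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem A}
The space $H\ot V$ is a YD module with coaction $\Delta\ot\id$ and action
$h\act(x\ot v)=h_{(1)}xSh_{(3)}\ot h_{(2)}\act v$, and the maps
$\delta\colon V\to H\ot V$ and $\epsilon\ot\id\colon H\ot V\to V$ are $H$-linear
\cite[Lemma 6.8, Theorem 6.9]{BB1}. The subcomodule $Y_\delta$ is spanned by
\[
y_{\phi,v}=(\phi\ot\id)\Delta(v^{[-1]})\ot v^{[0]},\qquad \phi\in H^*,\ v\in V.
\]
It is finite-dimensional, since $\delta(V)\subset C\ot V$ for a
finite-dimensional subcoalgebra $C$. For $y\in\delta(V)$, the YD condition gives
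\[
y^{(-1)}\ot h\act y^{(0)}
=Sh_{(1)}\,(h_{(2)}\act y)^{(-1)}h_{(3)}\ot(h_{(2)}\act y)^{(0)} .
\]
The right side lies in $H\ot Y_\delta$, because $\delta(V)$ is $H$-stable. So
$Y_\delta$ is $H$-stable, and is a YD submodule.

Let $\mu_\delta=\delta\colon V\to Y_\delta$ and
$\nu_\delta=\epsilon\ot\id\colon Y_\delta\to V$. The space $Y_\delta^*$ is spanned
by the restrictions of the functionals $\phi\ot f$, and
$\nu_\delta^*(f)=\epsilon\ot f$. In $\HH_{Y_\delta}$ we have
\begin{equation}\label{eq:two}
\begin{aligned}
{}[\phi\ot f,\mu_\delta(v)]&=(\id\ot\phi)\Delta\beta(f,v),\\
[\nu_\delta^*(f),y_{\phi,v}]&=(\phi\ot\id)\Delta\beta(f,v).
\end{aligned}
\end{equation}
For $\phi=\epsilon$ this says $[\nu_\delta^*f,\mu_\delta v]=\beta(f,v)$, so we
have a morphism from the free double to $\HH_{Y_\delta}$. By the first line of
\eqref{eq:two}, (F1) and Lemma~\ref{lem:closed},
\begin{equation}\label{eq:sandwich}
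D_\delta\subset D_{\mu_\delta}\subset\Der(I^-)
\qquad\text{for every $(V,\delta)$-braided double.}
\end{equation}
The second line of \eqref{eq:two} is the mirror image of the first, so it gives
the mirror image of \eqref{eq:sandwich}. For the minimal double,
\eqref{eq:sandwich} and (F2) yield
\[
I^-\subset I(D_{\mu_\delta})\subset I(D_\delta)=I^-.
\]
By Lemma~\ref{lem:kernel}, $\ker\mu_\delta=I^-$. Symmetrically,
$\ker\nu_\delta^*=I^+$. This proves part 1.

For part 2, let $\mu,\nu^*$ define a strict morphism to $\HH_Y$, and let
$\nu\colon Y\to V$ be the transpose of $\nu^*$. The map
$\pi\colon Y\to H\ot V$, $\pi(y)=y^{(-1)}\ot\nu(y^{(0)})$, is colinear, and is
$H$-linear by \eqref{eq:yd}. Since commutators are preserved, $\pi\mu=\delta$.
Thus $\pi(Y)$ is a quotient of $Y$ which contains $Y_\delta$. \qed

\begin{example}\label{ex:group}
If $H=\kk G$ and $\delta(v)=\sum_g g\ot L_g(v)$, then
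$Y_\delta=\bigoplus_g g\ot L_g(V)$. For the enveloping algebra of a complex
semisimple Lie algebra of rank $r$, one has $H=S(\mathfrak h)$ and
$\delta(e_i)=h_i\ot e_i$. Here $Y_\delta$ has dimension $2r$, with basis
$h_i\ot e_i$, $1\ot e_i$.
\end{example}

\subsection{Proof of the strict part of Theorem B}\label{strict}
The condition is necessary, as one can take $Z=Y$. Conversely, let $Z$ be a YD
module over $H$, and let $\mu^-\colon V\to Z$ and $\mu^+\colon V^*\to Z^*$ induce
injections of the halves. Put
\begin{equation}\label{eq:Y}
Y=Y_\delta\oplus Z\oplus Z,\qquad \mu=(\mu_\delta,\mu^-,0),\qquad
\nu^*=(\nu_\delta^*,0,\mu^+).
\end{equation}
In $\HH_Y$, each summand of $Y$ commutes with the duals of the other summands.
Hence $[\nu^*f,\mu v]=\beta(f,v)$. By Lemma~\ref{lem:kernel},
$I^-=I(D_{\mu^-})$. With \eqref{eq:sandwich} this shows that
$D_\mu=D_{\mu_\delta}+D_{\mu^-}$ lies in $\Der(I^-)$. Therefore
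\[
I^-\subset I(D_\mu)\subset I(D_{\mu^-})=I^-,
\]
and $\ker\mu=I^-$. Symmetrically, $\ker\nu^*=I^+$. \qed

\section{Enlarging the Hopf algebra}

An $H$-braided space need not be a YD module over $H$. We make it a YD module
over a larger Hopf algebra, so that its double braiding with every YD module
over $H$ is trivial.

\subsection{A generalised quantum double}

\begin{lemma}\label{lem:enlarge}
Let $(Z,\Psi)$ be an $H$-braided space. There is a Hopf algebra $H'\supset H$
such that:

1. the $H$-module $Z$ extends to a YD module over $H'$ with braiding $\Psi$;

2. every YD module $M$ over $H$ extends to a YD module over $H'$ with the same
coaction;

3. for these structures, $\Psi_{Z,M}\Psi_{M,Z}=\id$.
\end{lemma}
\begin{proof}
Let $K$ be the Hopf envelope of the Faddeev--Reshetikhin--Takhtajan bialgebra of
$\Psi$. As $\Psi$ is rigid, $K$ is coquasitriangular, its antipode is bijective,
and $Z$ is a YD module over $K$ with braiding $\Psi$ \cite{Sch,Ta}. By the
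universal property of $K$, any left coaction of a Hopf algebra $L$ on $Z$ for
which $\Psi$ is colinear comes from a Hopf algebra map $K\to L$. Take
$L=(H^\circ)^{\mathrm{cop}}$, where $H^\circ$ is the finite dual. We obtain a
convolution-invertible skew pairing $r\colon K\ot H\to\kk$ with
\begin{gather*}
r(kk',h)=r(k,h_{(1)})r(k',h_{(2)}),\qquad
r(k,hh')=r(k_{(1)},h')r(k_{(2)},h),\\
h\act z=r(z^{(-1)},h)\,z^{(0)}.
\end{gather*}
Let $H'$ be the double of $K$ and $H$ along $r$ \cite{DT}. This is the coalgebra
$K\ot H$, with $K$ and $H$ as Hopf subalgebras and with the cross relation
\begin{equation}\label{eq:cross}
r(k_{(1)},h_{(1)})\,k_{(2)}h_{(2)}=h_{(1)}k_{(1)}\,r(k_{(2)},h_{(2)}).
\end{equation}
Its antipode is bijective, since those of $K$ and $H$ are.

The two sides of \eqref{eq:cross} send $z\in Z$ to
\[
r(k_{(1)}z^{(-1)},h)\;k_{(2)}\act z^{(0)}\qquad\text{and}\qquad
r\bigl((k_{(1)}\act z)^{(-1)}k_{(2)},h\bigr)\,(k_{(1)}\act z)^{(0)} .
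\]
These agree by the YD condition over $K$, so $Z$ is an $H'$-module. Let $H'$
coact through $K$. The YD condition is multiplicative, and it holds for elements
of $K$. For $h\in H$ it reads
\[
r(z^{(-2)},h_{(1)})\,z^{(-1)}h_{(2)}\ot z^{(0)}
=h_{(1)}z^{(-2)}\,r(z^{(-1)},h_{(2)})\ot z^{(0)},
\]
which follows from \eqref{eq:cross}. This proves 1.

The form $(h,k)\mapsto r^{-1}(k,h)$ is a skew pairing with the roles of $K$ and
$H$ exchanged, and it defines the same relation \eqref{eq:cross}. So the same
argument proves 2, with $k\act y=r^{-1}(k,y^{(-1)})y^{(0)}$ for $y\in M$.
Finally,
\[
\Psi_{M,Z}(y\ot z)=r(z^{(-1)},y^{(-1)})z^{(0)}\ot y^{(0)},\quad
\Psi_{Z,M}(z\ot y)=r^{-1}(z^{(-1)},y^{(-1)})y^{(0)}\ot z^{(0)},
\]
and these maps are mutually inverse.
\end{proof}

We shall use the following result of Gra\~na (\cite[Theorem 2.2]{Gr}; see also
\cite[1.10]{HS}).
\begin{itemize}
\item[(F4)] If $Z$ and $M$ are YD modules with $\Psi_{Z,M}\Psi_{M,Z}=\id$, then
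multiplication $\B(Z)\ot\B(M)\to\B(Z\oplus M)$ is bijective.
\end{itemize}

\subsection{Gluing the halves}

\begin{proposition}\label{prop:glue}
Let $A$ be a graded braided double and $Z$ an $H$-braided space. Suppose that
$H$-linear maps $V\to Z$ and $V^*\to Z^*$ induce algebra maps
$\mu^-\colon U^-\to\B(Z)$ and $\mu^+\colon U^+\to\B(Z^*)$. Then there is a
Heisenberg morphism $A\to\HH_Y$ whose restriction to $U^\pm$ has kernel
contained in $\ker\mu^\pm$.
\end{proposition}
\begin{proof}
Take $H'$ from Lemma~\ref{lem:enlarge}, and define $Y$, $\mu$, $\nu^*$ by
\eqref{eq:Y}, now over $H'$. As before, $[\nu^*f,\mu v]=\beta(f,v)$, so these
maps define a morphism from the free double to $\HH_Y$. Put $Z'=Z\oplus Z$. The
projection $Y\to Z'$ induces an algebra map $p\colon\B(Y)\to\B(Z')$, and
$p\mu=\mu^-$ on $T(V)$. Hence $\ker\mu\subset\ker\mu^-$.

It remains to show that $\mu(I^-_n)=0$. We use induction on $n$, starting from
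$I^-_0=0$. Let $b\in I^-_n$ and $\xi\in Y_\delta^*$. The map
$d_\xi=[\xi,\mu(\cdot)]$ takes values in $H$ and belongs to $D_{\mu_\delta}$, so
\eqref{eq:comm} is valid for this $\xi$. By \eqref{eq:sandwich},
$\partial_{d_\xi}b\in I^-_{n-1}\ot H$. The induction hypothesis now gives
$[\xi,\mu(b)]=0$.

By (F4), $\mu(b)=\sum_i u_iw_i$ with $w_i\in\B(Y_\delta)$ and linearly
independent $u_i\in\B(Z')$. Since $\xi$ commutes with $Z'$, we have
$\sum_i u_i[\xi,w_i]=0$, where $[\xi,w_i]\in\B(Y_\delta)\ot H$. By (F4) again,
$[\xi,w_i]=0$ for all $i$ and all $\xi\in Y_\delta^*$. Each $w_i$ also commutes
with $Z'^*$, so it is a scalar by (F3). Thus $\mu(b)\in\B(Z')$, and
\[
\mu(b)=p\mu(b)=\mu^-(b)=0.
\]
The double braiding of $Y_\delta^*$ with $Z'^*$ is trivial too, so the mirror
argument applies to $\nu^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
If $A$ embeds in $\HH_Y$, take $Z=Y$ with the action restricted to $H$.
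Conversely, if the halves embed as stated, then $A$ is graded and
Proposition~\ref{prop:glue} applies.
\end{proof}

\section{Temperley--Lieb braidings}\label{sect:TL}

That a braiding can encode an associative product is known from Nuss \cite{Nu}
and D\u asc\u alescu and Nichita \cite{DN}. Their braidings are in general not
rigid, so they do not give braided Heisenberg doubles. We use instead the
braidings attached to bilinear forms by Gurevich \cite{Gu} and by
Dubois-Violette and Launer \cite{DL}; see also \cite{Ya}.

\subsection{Bilinear forms}\label{forms}
Let $\cap\colon X\ot X\to\kk$ be a nondegenerate form on a finite-dimensional
space, and $\cup\in X\ot X$ its inverse, so that
$(\cap\ot\id)(\id\ot\cup)=\id=(\id\ot\cap)(\cup\ot\id)$. The \emph{loop value}
$\ell=\cap(\cup)$ is additive over orthogonal sums. The Gram matrices
$\left(\begin{smallmatrix}1&1\\0&u\end{smallmatrix}\right)$ and
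$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ have loop values
$2-u^{-1}$ and $2$. So by adding a plane to $X$ we can give $\ell$ any value.

Suppose that $\ell=-a-a^{-1}$ with $a\in\kk^\times$. Put $e=\cup\circ\cap$. Then
\[
\sigma=\id+ae,\qquad \sigma^{-1}=\id+a^{-1}e,
\]
is a braiding on $X$. It is rigid, because its partial transpose is identified
by the form with $e+a\,\id=a\sigma^{-1}$. Expanding, and using $1+a\ell=-a^2$,
one finds
\begin{equation}\label{eq:slide}
\begin{aligned}
\sigma_2\sigma_1(\id\ot\cup)&=a\,({\cup}\ot\id),&\qquad
(\cap\ot\id)\sigma_2\sigma_1&=a\,(\id\ot\cap),\\
\sigma_1\sigma_2(\cup\ot\id)&=a\,(\id\ot\cup),&
(\id\ot\cap)\sigma_1\sigma_2&=a\,({\cap}\ot\id).
\end{aligned}
\end{equation}

The space $R=X\ot X$ is a matrix algebra, with product $m=\id\ot\cap\ot\id$ and
unit $\one=\cup$. Write $\tr=\cap\colon R\to\kk$ and $R_0=\ker\tr$; the
functional $\tr$ is in general a twisted trace. On $R\ot R=X^{\ot4}$ put
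\[
\Gamma=a^{-2}\sigma_2\sigma_1\sigma_3\sigma_2,\qquad
\lambda=-a^2,\qquad \Psi=\lambda\Gamma .
\]
These are rigid braidings on $R$, being multiples of the braiding of a tensor
product of YD modules. By \eqref{eq:slide}, the extension of $\Gamma$ to tensor
powers of $R$ is natural with respect to all maps built from $\cup$ and $\cap$.
In particular it is natural with respect to $m$, $\one$ and $\tr$, and it
preserves $R_0\ot R_0$.

\subsection{The Nichols--Woronowicz algebra of $R$}
Let $m_n\colon R^{\ot n}\to R$ be the iterated product.

\begin{proposition}\label{prop:TL}
Suppose that $\lambda\ne1$, and that for $2\le n\le N$ the scalars
\[
1+\lambda^2+\lambda^3+\dots+\lambda^n,\qquad
(1+\lambda+\dots+\lambda^{n-1})(1-\lambda+\lambda^2)
\]
are nonzero. Then, for $1\le n\le N$ and $b\in R_0^{\ot n}$,
\[
[n]!_\Psi\,b=0\iff m_n(b)=0 .
\]
\end{proposition}
\begin{proof}
We show that $[n]_\Psi$ is given by an inner derivation, as happens for
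derivatives on a Clifford algebra. Make $R\ot R$ an $R$-bimodule by
\[
x(p\ot y)=xp\ot y,\qquad (p\ot y)x=(m\ot\id)\bigl(p\ot\Gamma(y\ot x)\bigr).
\]
The bimodule axioms follow from the naturality of $\Gamma$. Naturality also
gives, for $b=y_1\ot\dots\ot y_n$ and $n\ge2$,
\begin{equation}\label{eq:int}
(m_{n-1}\ot\id)[n]_\Psi\,b=\sum_{i=1}^n\lambda^{n-i}\,
y_1\cdots y_{i-1}\,(\one\ot y_i)\,y_{i+1}\cdots y_n .
\end{equation}

\emph{Step 1: the element $\omega$.}
Let $\iota=\id_X\ot\cup\ot\id_X\colon R\to R\ot R$ and $C=\iota(\one)$. Then
\[
yC=\iota(y),\qquad (\tr\ot\id)\iota=(\id\ot\tr)\iota=\id,\qquad m\iota=\ell\,\id .
\]
We compute $m\Gamma^{-1}$. Since $m\sigma_2^{-1}=-a^{-2}m$, we have
$m\Gamma^{-1}=-F\sigma_2^{-1}$ with $F=m\sigma_1^{-1}\sigma_3^{-1}$. Here
\begin{align*}
F(y\ot z)&=yz+a^{-1}\bigl(\tr(y)z+\tr(z)y\bigr)+a^{-2}\tr(y)\tr(z)\one,\\
F\iota(w)&=(\ell+2a^{-1})w+a^{-2}\tr(w)\one .
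\end{align*}
As $\sigma_2^{-1}(y\ot z)=y\ot z+a^{-1}\iota(yz)$, it follows that for
$y\in R_0$ and $z\in R$
\[
m\Gamma^{-1}(y\ot z)=-a^{-2}yz-a^{-1}\tr(z)y-a^{-3}\tr(yz)\one .
\]
Naturality with respect to $C$ says that $\Gamma_1\Gamma_2(C\ot y)=y\ot C$,
where the indices now count factors $R$. Hence
$Cy=(m\Gamma^{-1}\ot\id)(y\ot C)$, and so
\[
\lambda\,Cy=yC+a\,y\ot\one+a^{-1}\one\ot y\qquad(y\in R_0).
\]
Moreover $(\one\ot\one)y=y\ot\one=y(\one\ot\one)$. We have $a\ell=\lambda-1\ne0$,
and the element $\omega=a(C-\ell^{-1}\one\ot\one)$ satisfies
\begin{equation}\label{eq:inner}
\lambda\,\omega y-y\omega=\one\ot y\qquad(y\in R_0).
\end{equation}

\emph{Step 2: the maps $\theta_n$.}
Substitute \eqref{eq:inner} in \eqref{eq:int}. The sum telescopes, giving
\begin{equation}\label{eq:theta}
(m_{n-1}\ot\id)[n]_\Psi\,b=\theta_n(m_nb)\quad(b\in R_0^{\ot n}),
\qquad\text{where }\theta_n(u)=\lambda^n\omega u-u\omega .
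\end{equation}
We claim that $\theta_n\colon R\to R\ot R$ is injective for $2\le n\le N$. We
have $R=\kk\one\oplus R_0$, since $\ell\ne0$, and $m(\omega)=\kappa\one$ with
\[
\kappa=a(\ell-\ell^{-1})=\frac{1-\lambda+\lambda^2}{\lambda-1}.
\]
So $m\theta_n(\one)=(\lambda^n-1)\kappa\one$. For $u\in R_0$, \eqref{eq:inner}
gives $\theta_n(u)=\lambda^{n-1}\one\ot u+(\lambda^{n-1}-1)u\omega$, whence
\[
m\theta_n(u)=\bigl(\lambda^{n-1}+(\lambda^{n-1}-1)\kappa\bigr)u
=(1+\lambda^2+\dots+\lambda^n)u .
\]
Thus $m\theta_n$ is diagonalisable, and its eigenvalues are the two scalars in
the hypothesis. This proves the claim.

\emph{Step 3: induction.}
The case $n=1$ is trivial. For $n\ge2$ and $b\in R_0^{\ot n}$, we have
$[n]_\Psi b\in R_0^{\ot n}$. By the induction hypothesis,
$([n-1]!_\Psi\ot\id)[n]_\Psi b$ vanishes if and only if
$(m_{n-1}\ot\id)[n]_\Psi b$ does. By \eqref{eq:theta} and Step 2, this happens
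if and only if $m_nb=0$.
\end{proof}

\subsection{Proof of Theorem C}
Fix $N$. Choose $a$ so that the hypotheses of Proposition~\ref{prop:TL} hold
with $N+1$ in place of $N$. This excludes only finitely many values, because the
polynomials involved are nonzero in every characteristic. Choose an even $k\ge4$
such that $S^k$ is inner.

Let $E_0=U^-/U^-_{>N}$. Define $E_{i+1}$ to be the dual of $E_i$, made a left
module by means of $S$. Then $E_k\cong E_0$, and we put
$X^-=\bigoplus_{i\in\mathbb Z/k}E_i$. The sum of the evaluations
$E_{i+1}\ot E_i\to\kk$ is a nondegenerate $H$-linear form on $X^-$. The subspace
$E_0\ot E_1$ of $X^-\ot X^-$ is closed under $m$, and is the algebra
$\End(E_0)$. The form vanishes on it, because $k>2$. Left multiplication is an
algebra map $U^-\to\End(E_0)$ with kernel $U^-_{>N}$. It is $H$-linear, since
\[
h_{(1)}\act\bigl(u\,(Sh_{(2)}\act x)\bigr)=(h\act u)\,x .
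\]

Apply the same construction to $U^+$, a left module algebra over
$H^{\mathrm{op}}$. We get a right $H$-module with a nondegenerate $H$-linear
form. Let $X^+$ be its dual, with the inverse form. Let $X$ be the orthogonal sum
of $X^-$, $X^+$ and a plane with trivial action, chosen so that
$\ell=-a-a^{-1}$. Both $\cap$ and $\cup$ are $H$-linear, so $(R,\Psi)$ is an
$H$-braided space.

Consider the $H$-linear map $V\to\End(E_0)\subset R_0$. By
Proposition~\ref{prop:TL}, the induced map $T(V)\to\B(R)$ has the same kernel as
$T(V)\to E_0$ in degrees at most $N+1$. In degree $N+1$ it is therefore zero,
and so it is zero in all higher degrees. We obtain an algebra map $U^-\to\B(R)$
with kernel $U^-_{>N}$.

The transpose $\Psi^*$ is the braiding attached in the same way to $X^*$, with
the form $\cup^*$ and the same $a$. Hence we also obtain an algebra map
$U^+\to\B(R^*)$ with kernel $U^+_{>N}$. Proposition~\ref{prop:glue} now gives
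part 1. Part 2 follows by taking $N$ large. \qed

\begin{remark}\label{rem:antipode}
A finite-dimensional YD module is isomorphic to its double dual, being an object
of a rigid braided category. So if $A$ embeds, every simple submodule of $U^-_1$
has a finite orbit under twisting by $S^2$. This fails for a two-dimensional
evaluation module $V$ of the Yangian of $\mathfrak{sl}_2(\mathbb C)$, where
$S^2$ shifts the spectral parameter. For this $V$, the double with $\delta=0$,
$U^-=\kk\oplus V$ and $U^+=\kk$ does not embed.
\end{remark}

\subsection{Proof of Theorem D}
For $H=\kk$ and $\delta=0$, any graded quotient $U$ of $T(V)$ by an ideal in
positive degrees gives a braided double $U\ot T(V^*)$. It suffices to find $U$
with no graded embedding $\mu\colon U\to\B(Y)$, for any finite-dimensional
braided space $(Y,\Psi)$.

The Hilbert series of the image of such a $\mu$ is given by the ranks of the
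matrices $[n]!_\Psi\mu^{\ot n}$. These ranks depend only on $\dim V$, $\dim Y$,
and the ideal of integer polynomial relations among the finitely many entries of
$\Psi$ and $\mu$. So only countably many Hilbert series occur. But the algebras
$\kk\langle x,y\rangle/(xy^nx:n\in\Sigma)$, for $\Sigma\subset\mathbb N$, have
pairwise distinct Hilbert series. This proves the first assertion.

Now let $\operatorname{char}\kk=0$, and let $U$ have generators
$\mathsf 0,\mathsf 1,\mathsf c,\mathsf r,\mathsf e$ and relations
\[
\mathsf{1c}=\mathsf{c0},\qquad \mathsf{0c}=\mathsf{1r},\qquad
\mathsf{r0}=\mathsf{0r},\qquad \mathsf{re}=2\,\mathsf{ce}.
\]
Read from left to right, these rules run a binary counter:
$w\,\mathsf{01}^j\mathsf{ce}=2\,w\,\mathsf{10}^j\mathsf{ce}$ and
$\mathsf 1^n\mathsf{ce}=\mathsf{c0}^n\mathsf e$. Hence
\begin{equation}\label{eq:counter}
\mathsf 0^n\mathsf{ce}=2^{2^n-1}\,\mathsf{c0}^n\mathsf e .
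\end{equation}
This element is nonzero. Indeed, the rules preserve the total number of letters
$\mathsf c$ and $\mathsf r$, and when this number is one, at most one rule
applies. Give a word the value $2^j$ if its rewriting ends at
$\mathsf{c0}^n\mathsf e$ after $j$ uses of the last rule, and the value $0$
otherwise. This functional vanishes on the ideal of relations, and takes the
value $1$ on $\mathsf{c0}^n\mathsf e$.

Suppose that $\mu$ is injective. Apply $[n+2]!_\Psi\,\mu^{\ot(n+2)}$ to the two
words in \eqref{eq:counter}, and take a nonzero coordinate. We get
$P_n=2^{2^n-1}Q_n\ne0$, where $P_n$ is a sum of at most $\exp(O(n^2))$ products
of at most $(n+2)^2$ entries of $\Psi$ and $\mu$, and likewise for $Q_n$.

These entries lie in a finite extension of a field $\mathbb Q(t_1,\dots,t_j)$ of
rational functions. Represent that extension by matrices over
$\mathbb Q(t_1,\dots,t_j)$, and let $q\in\mathbb Z[t_1,\dots,t_j]$ be a common
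denominator for the entries of $\Psi$ and $\mu$. Then $q^{(n+2)^2}P_n$ and
$q^{(n+2)^2}Q_n$ are matrices over $\mathbb Z[t_1,\dots,t_j]$. The sum of the
absolute values of all coefficients is a submultiplicative norm on such
matrices, so the first has norm at most $\exp(O(n^2))$. But it is a nonzero
multiple of $2^{2^n-1}$. For large $n$ this is a contradiction. \qed

\section{Rational Cherednik algebras}\label{sect:cher}

We now take $H=\kk G$, with $G\le GL(V)$ finite. For $s\in\PR$ write
$(1-s)v=\langle\alpha_s,v\rangle\check\alpha_s$. Let $J\subset T(V)$ be the ideal
defining $S(V)$.

\subsection{Derivations of the symmetric algebra}
The next lemma is a variant of \cite[Proposition 7.6]{BB1}.

\begin{lemma}\label{lem:sym}
A map $d=\sum_g d_g\,g$, with $d_g\in V^*$, lies in $\Der(J)$ if and only if
$d_g=0$ for $g\notin\PR\cup\{1\}$ and $d_s=x_s\alpha_s$, $x_s\in\kk$, for
$s\in\PR$. In that case, for $b\in S(V)$,
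\[
\partial_db=\frac{\partial b}{\partial d_1}\ot1
+\sum_{s\in\PR}x_s\,\frac{b-s(b)}{\check\alpha_s}\ot s .
\]
\end{lemma}
\begin{proof}
The ideal $J$ is $G$-stable and generated in degree two. So $d\in\Der(J)$ if and
only if, for all $v,w\in V$, the element
\[
\partial_d(vw-wv)=\sum_g\bigl(d_g(v)(g-1)w-d_g(w)(g-1)v\bigr)\ot g
\]
vanishes. If $d_g(v)=1$, this forces $(g-1)w=d_g(w)(g-1)v$ for all $w$. Thus
$g=1$, or $g\in\PR$ and $d_g$ is proportional to $\alpha_g$. The converse is
clear. The two sides of the formula obey the same Leibniz rule and agree on $V$.
\end{proof}

By (F1), the lemma and its mirror version confirm that $H_{t,c}(G)$ is a braided
double with halves $S(V)$ and $S(V^*)$, whether or not $V$ is irreducible.

\subsection{Strict embeddings}

\begin{proof}[Proof of Theorem E, parts 2 and 3]
Let $V_1$ be the module $V$ with trivial coaction. In characteristic zero,
$\B(V_1)=S(V)$ and $\B(V_1^*)=S(V^*)$. By \ref{strict}, $H_{t,c}(G)$ embeds
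strictly with $Y=Y_\delta\oplus V_1\oplus V_1$.

Conversely, let $\mu,\nu^*$ define a strict embedding, in any characteristic.
Lemma~\ref{lem:kernel} gives $J=I(D_\mu)$. So $D_\mu\subset\Der(J)$, and no
nonzero homogeneous $b\in S(V)$ of positive degree is killed by all
$\partial_d$ with $d\in D_\mu$. Put $b_0=\prod_{g}g(v)$ for some $v\ne0$. In
characteristic $p$, Lemma~\ref{lem:sym} shows that every such $\partial_d$ kills
$b_0^p$. This proves part 2.

For part 3, Example~\ref{ex:group} shows that $\dim Y_\delta$ equals
$\#\{s:c_s\ne0\}$ if $t=0$, and exceeds this by $\dim V$ if $t\ne0$. If $t\ne0$,
then $D_{\mu_\delta}$ contains all the maps $v\mapsto\langle f,v\rangle1$. Their
derivations are the partial derivatives, so $\ker\mu_\delta=J$, and
symmetrically on the other side. Thus $Y_\delta$ gives an embedding, and it has
the least dimension by Theorem A.

If $t=0$, the module $Y_\delta\oplus V_1\oplus V_1$ has the stated dimension. For
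any strict embedding, write $Y=\bigoplus_gY_g$, and let $\mu_g\colon V\to Y_g$
and $\nu_g\colon Y_g\to V$ be the components of $\mu$ and $\nu$. The commutator
relation says that $\nu_s\mu_s=c_s(1-s)$ and $\nu_1\mu_1=0$. So $Y_s\ne0$
whenever $c_s\ne0$. If $\mu_1$ were zero, every $\partial_d$ with $d\in D_\mu$
would kill the invariant $b_0$. Hence $\mu_1\ne0$, and $\mu_1$ is injective by
irreducibility. Symmetrically, $\nu_1$ is surjective. As $\nu_1\mu_1=0$, we get
$\dim Y_1\ge2\dim V$.
\end{proof}

\subsection{Embeddings over an arbitrary field}
It remains to place a polynomial ring inside a Nichols--Woronowicz algebra. In
one variable, the braiding $x\ot x\mapsto q\,x\ot x$ does this if $q$ is not a
root of unity. No such $q$ exists in $\overline{\mathbb F}_p$, so we need another
construction.

\begin{lemma}\label{lem:nonnil}
Over any field, there are a finite-dimensional space $W$ with a rigid braiding
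and an element $x\in W$ which is not nilpotent in $\B(W)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:inf} in the Appendix, there is a finite-dimensional
space $Z$ with a rigid braiding $\Psi$ such that $\B(Z)_n\ne0$ for all $n$. Let
$z_1,\dots,z_k$ be a basis of $Z$. By \ref{forms}, there is a space $X$ with a
nondegenerate form of loop value $2$ which contains a totally isotropic subspace
with basis $u_1,\dots,u_k$. Take $a=-1$. The rigid braiding $\sigma=\id-e$ then
fixes every $u_i\ot u_j$.

Give $W=Z\ot X$ the tensor product of the two braidings, which is rigid, and put
$x=\sum_iz_i\ot u_i$. After reordering the factors, the braided factorial of $W$
sends $x^{\ot n}$ to
\[
\sum_{i_1,\dots,i_n}[n]!_\Psi(z_{i_1}\ot\dots\ot z_{i_n})\ot
(u_{i_1}\ot\dots\ot u_{i_n}).
\]
This is nonzero, because $[n]!_\Psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem E, part 1]
Given finitely many spaces with rigid braidings, braid their direct sum by using
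the flip between different summands. This braiding is rigid, being realised over
a tensor product of Hopf algebras. By (F4), its Nichols--Woronowicz algebra is
the ordinary tensor product of those of the summands.

Replace the space $W$ of Lemma~\ref{lem:nonnil} by the sum of $W$ and $W^*$
braided in this way. We may then assume that $W$ and $W^*$ both contain
non-nilpotent elements. Let $\Omega=G\times\{1,\dots,\dim V\}$, and let $Z$ be
the sum of copies of $W$ indexed by $\Omega$, braided in the same way. The group
$G$ permutes the summands and preserves the braiding, so $Z$ is a
$\kk G$-braided space.

The copies of $x$ generate a polynomial subalgebra $S(\kk\Omega)$ of $\B(Z)$. If
$f^j$ is a basis of $V^*$, the map
\[
V\to\kk\Omega,\qquad v\mapsto\sum_{g,j}\langle f^j,g^{-1}v\rangle\,(g,j),
\]
is $G$-linear and injective. It induces an injection $S(V)\to\B(Z)$. In the same
way $S(V^*)$ injects in $\B(Z^*)$. Theorem B completes the proof.
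\end{proof}

\setcounter{subsection}{0}
\setcounter{theorem}{0}
\section*{Appendix: An infinite-dimensional Nichols--Woronowicz algebra}
\renewcommand{\thesection}{A}

Braidings of affine Cartan type are well known to have infinite-dimensional
Nichols--Woronowicz algebras \cite{HS}. We need an example defined over the given
field, which may be $\mathbb F_2$, and include a short proof.

\begin{proposition}\label{prop:inf}
Over any field there is a finite-dimensional YD module $Z$ over the group
$\mathbb Z$ such that $\dim\B(Z)=\infty$.
\end{proposition}
\begin{proof}
Choose $q\in\bar\kk^\times$ with $q^4\ne1$, and an invertible matrix $Q$ over
$\kk$ which has $q$ as an eigenvalue. Let $g$ generate $\mathbb Z$. Put
$Z=Z_+\oplus Z_-$, where $Z_\pm$ has degree $g^{\pm1}$ and $g$ acts on it by
$Q^{\pm1}$. We may extend scalars to $\bar\kk$. Then $Z$ contains eigenvectors
$x_1\in Z_+$ and $x_2\in Z_-$ with
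$\Psi(x_i\ot x_j)=\chi(\alpha_i,\alpha_j)x_j\ot x_i$. Here $\chi$ is the
symmetric bicharacter of $\mathbb Z\alpha_1\oplus\mathbb Z\alpha_2$ with
$\chi(\alpha_i,\alpha_i)=q$ and $\chi(\alpha_1,\alpha_2)=q^{-1}$. Note that
$\chi(\alpha_1+\alpha_2,\cdot)=1$.

Let $B$ be the Nichols--Woronowicz algebra of their span, graded by
$|x_i|=\alpha_i$, and suppose that $\dim B<\infty$. By Poincar\'e duality
(\cite[Proposition 3.2.2]{AG}, \cite[4.4]{HS}), the top component of $B$ is
spanned by one element $\Lambda$, and multiplication pairs components of
complementary degrees perfectly. Put $\gamma=|\Lambda|$. Then
$\dim B_{\gamma-\alpha_i}=1$.

The algebra $B$ has the usual skew derivations $\partial_i$ and $\partial'_i$,
which send $x_j$ to $\delta_{ij}$ and satisfy
\[
\partial_i(uv)=u\,\partial_iv+\chi(\alpha_i,|v|)(\partial_iu)v,\qquad
\partial_i'(uv)=(\partial_i'u)v+\chi(|u|,\alpha_i)\,u\,\partial_i'v .
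\]
Apply them to $x_i\Lambda=\Lambda x_i=0$. With $\chi_i=\chi(\alpha_i,\gamma)$, we
get
\[
x_i\,\partial_i\Lambda=-\chi_i\Lambda,\quad
(\partial_i\Lambda)x_i=-q^{-1}\Lambda,\quad
x_i\,\partial_i'\Lambda=-q^{-1}\Lambda,\quad
(\partial_i'\Lambda)x_i=-\chi_i\Lambda .
\]
The elements $\partial_i\Lambda$ and $\partial_i'\Lambda$ are proportional, so
$\chi_i^2=q^{-2}$ for $i=1,2$. Since $\chi_1\chi_2=1$, it follows that $q^4=1$,
a contradiction.
\end{proof}

\begin{thebibliography}{BB3}

\bibitem[AG]{AG} N.~Andruskiewitsch, M.~Gra\~na, \emph{Braided Hopf algebras over
non-abelian finite groups}, Bol. Acad. Nac. Cienc. (C\'ordoba) 63 (1999),
45--78.

\bibitem[BB1]{BB1} Y.~Bazlov, A.~Berenstein, \emph{Braided doubles},
arXiv:0706.0243; published as \emph{Braided doubles and rational Cherednik
algebras}, Adv. Math. 220 (2009), 1466--1530.

\bibitem[BB2]{BB2} Y.~Bazlov, A.~Berenstein, \emph{Noncommutative Dunkl operators
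and braided Cherednik algebras}, Selecta Math. 14 (2009), 325--372;
arXiv:0806.0867.

\bibitem[BB3]{BB3} Y.~Bazlov, A.~Berenstein, \emph{Cocycle twists and extensions
of braided doubles}, arXiv:1211.5279.

\bibitem[DN]{DN} S.~D\u asc\u alescu, F.~Nichita, \emph{Yang--Baxter operators
arising from (co)algebra structures}, Comm. Algebra 27 (1999), 5833--5845.

\bibitem[DT]{DT} Y.~Doi, M.~Takeuchi, \emph{Multiplication alteration by
two-cocycles: the quantum version}, Comm. Algebra 22 (1994), 5715--5732.

\bibitem[DL]{DL} M.~Dubois-Violette, G.~Launer, \emph{The quantum group of a
non-degenerate bilinear form}, Phys. Lett. B 245 (1990), 175--177.

\bibitem[EG]{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
147 (2002), 243--348.

\bibitem[Gr]{Gr} M.~Gra\~na, \emph{A freeness theorem for Nichols algebras},
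J. Algebra 231 (2000), 235--257.

\bibitem[Gu]{Gu} D.~Gurevich, \emph{Algebraic aspects of the quantum Yang--Baxter
equation}, Leningrad Math. J. 2 (1991), 801--828.

\bibitem[HS]{HS} I.~Heckenberger, H.-J.~Schneider, \emph{Hopf algebras and root
systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[La]{La} R.~Laugwitz, \emph{Braided Drinfeld and Heisenberg doubles},
J. Pure Appl. Algebra 219 (2015); arXiv:1410.4517.

\bibitem[Nu]{Nu} P.~Nuss, \emph{Noncommutative descent and non-abelian
cohomology}, $K$-Theory 12 (1997), 23--74.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{On coquasitriangular Hopf algebras and
the quantum Yang--Baxter equation}, Algebra Berichte 67, R.~Fischer, Munich,
1992.

\bibitem[Ta]{Ta} M.~Takeuchi, \emph{Survey of braided Hopf algebras}, Contemp.
Math. 267 (2000), 301--323.

\bibitem[Ya]{Ya} S.~Yamagami, \emph{Fiber functors on Temperley--Lieb
categories}, arXiv:math/0405517.

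\end{thebibliography}

\end{document}
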